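\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rohat}{\widehat{\rho}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Flexibility in conjugacy classes]{Flexibility of entropies and
exponents in conjugacy classes of piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the metric entropy is flexible in the topological
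conjugacy class of every piecewise expanding interval map. The
entropies of all ergodic absolutely continuous invariant measures and
the Lyapunov exponents of any finite family of ergodic measures can be
prescribed simultaneously, subject only to the strict forms of the
Variational Principle and of the Ruelle inequality. The map that
realizes them can be chosen so that the absolute value of its
derivative is a single polynomial.

For piecewise expanding skew tent maps we find the exact range of the
pair formed by the topological and metric entropies. We also show that
in the mixing case the invariant density is smaller than $4$, and that
this constant is optimal. This proves one conjecture of Alsed\`a,
Misiurewicz and P\'erez and disproves another.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Katok's \emph{flexibility} program asks whether the known inequalities
between dynamical invariants are the only relations that hold in a
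given class of systems; see~\cite{BKRH, E, EK}. For interval maps this
question was taken up by Alsed\`a, Misiurewicz and
P\'erez~\cite{AMP}. They proved that whenever $0<b\le a\le\log2$, some
piecewise expanding unimodal map has topological entropy $a$ and
metric entropy $b$, the latter taken with respect to the absolutely
continuous invariant measure. For $a>\frac12\log2$ their example is a
skew tent map. For smaller $a$ it has additional corners, and they
showed that skew tent maps do not always suffice. The other result
closest to ours is due to Erchenko~\cite{E}. For smooth expanding
circle maps she prescribed the metric entropy together with the
Lyapunov exponent of the measure of maximal entropy. Both proofs use
special families with explicit invariant densities.

Here we start from an \emph{arbitrary} piecewise expanding map. It may
have any number of laps and of attractors, and it need not be
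continuous, transitive or Markov. We show (Theorem~\ref{flex-all})
that, without leaving its conjugacy class, one can give the metric
entropy of each attractor any positive value below the topological
entropy of this attractor. At the same time one can give finitely many
ergodic measures any Lyapunov exponents larger than their entropies.
No corners are needed: the absolute value of the derivative of the
resulting map is one polynomial. As a consequence we describe, for
every number of laps, all triples formed by the two entropies and the
exponent of the measures of maximal entropy
(Theorem~\ref{flex-laps}). Already for two laps this strengthens the
unimodal theorem of~\cite{AMP}, since we prescribe a third invariant
and use only maps $1-|F|$ with $F$ a polynomial. Note that the map
varies here. Realizing given invariants by measures of one fixed map,
as in~\cite{HT}, is a different problem.

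We also complete the picture for skew tent maps, by finding the range
of the metric entropy for every value of the topological entropy
(Theorem~\ref{flex-skew}). On the way we settle the two conjectures
from Section~3 of the arXiv version of~\cite{AMP}. They state that the
invariant densities of mixing skew tent maps are bounded by a common
constant, and that this constant can be taken to be $2$. The first is
true and the second is false, as the best constant is $4$
(Theorem~\ref{four}).

Our main construction keeps the map fixed and changes the coordinate.
The new coordinate is the distribution function of a conformal measure,
an idea that goes back to Parry~\cite{P}; see also~\cite{HK}. We use
weights for which a few chosen measures compete to be the equilibrium
state, in the spirit of Israel and Phelps~\cite{IP}. The main
difficulty is smoothness. Rounding the corners of a map, as
in~\cite{E}, in general changes its kneading data (compare~\cite{BS}),
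while a weight that is smooth in the old coordinate need not be smooth
in the new one. We therefore find the coordinate and the weight
together, as a solution of one fixed point problem.

Section~\ref{s-def} contains the definitions and the known facts that
we use. We construct conformal measures in Section~\ref{s-conf} and
the weights in Section~\ref{s-weights}. Sections~\ref{s-dens}
and~\ref{s-isen} deal with skew tent maps. The main theorems are stated
and proved in Section~\ref{s-main}.

\section{Definitions}\label{s-def}

We call $T:[0,1]\to[0,1]$ \emph{piecewise expanding} if $[0,1]$ can be
cut into finitely many intervals, inside each of which $T$ agrees with
a function that is $C^2$ and satisfies $|T'|>1$ on the closure. A
\emph{lap} is a maximal open interval on which $T$ is continuous and
monotone. A map $f$ has \emph{polynomial slope} if there is a
polynomial $Q$, larger than $1$ on $[0,1]$, such that $|f'|=Q$ on every
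lap. Then we read $|f'|$ as $Q$ also at the endpoints of the laps.

Invariant measures are Borel probability measures, and \emph{acip}
means an absolutely continuous one. We write $h_\nu$ for the entropy of
$\nu$ and $\lambda_\nu(f)=\int\log|f'|\,d\nu$ for its Lyapunov
exponent. If $f=\phi\circ T\circ\phi^{-1}$ for an increasing
homeomorphism $\phi$, we carry sets and measures from $T$ to $f$ by
$\phi$ without renaming them.

The following facts hold for every piecewise expanding map $T$.

\begin{itemize}
\item[(P1)] There are finitely many ergodic acips $\mu_1,\dots,\mu_r$,
with $r=1$ if $T$ is unimodal. Their supports $A_1,\dots,A_r$, called
the \emph{attractors}, are finite unions of intervals and have disjoint
interiors. On $A_j$ the density of $\mu_j$ is bounded away from $0$ and
$\infty$ (\cite{LaY, LiY, K}).
\item[(P2)] The Ces\`aro averages of the images of a function of
bounded variation under the Frobenius--Perron operator converge in
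$L^\infty$ to a linear combination of those densities (\cite{HK}).
\item[(P3)] A nonatomic ergodic measure $\nu$ satisfies
$h_\nu\le\lambda_\nu(T)$, with equality if and only if it is one of the
$\mu_j$ (\cite{L, HK}).
\item[(P4)] Let $a_j$ be the topological entropy of $T|A_j$. For each
$b<a_j$ some iterate $T^n$ has a horseshoe in $A_j$ with more than
$e^{nb}$ branches (\cite{MS, MZ}). Taking Bernoulli measures on it, we
see that each number in $(0,a_j)$ is the entropy of an ergodic measure
on $A_j$.
\end{itemize}

Fix a partition $\cZ$ into $d$ intervals on which $T$ is smooth and
monotone, such that every $A_j$ is a union of its elements. Take the
smallest set that contains their endpoints and is closed under
preimages and one-sided images, and split each of its points in $(0,1)$
in two. As usual, this gives a compact metrizable ordered space $X$
with a projection $\pi:X\to[0,1]$. The map $T$ becomes continuous on
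$X$, and sends each element of $\cZ$ homeomorphically onto a clopen
interval. The attractors become disjoint clopen sets with $T(A_j)=A_j$.
We put $A=\bigcup_jA_j$, and we identify nonatomic measures on $X$ and
on $[0,1]$.

The \emph{cylinders} of order $n$ are the nonempty elements of
$\cZ_n=\bigvee_{i<n}T^{-i}\cZ$. Their lengths tend to $0$ uniformly.
Hence the entropy of an invariant measure on $X$ can be computed from
the clopen partition $\cZ$. It is thus upper semicontinuous and at most
$\log d$.

\begin{lemma}\label{cover}
For every cylinder $Z$ there are $j$ and $n$ such that
$A_j\subset Z\cup TZ\cup\dots\cup T^nZ$.
\end{lemma}

\begin{proof}
Apply (P2) to $\one_Z$. By (P1), the limit is bounded away from $0$ on
some $A_j$. So for large $n$ the clopen set $\bigcup_{i\le n}T^iZ$
contains almost all of $A_j$, and hence all of it.
\end{proof}

In particular, the attractors are the minimal forward invariant finite
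unions of intervals. Therefore a conjugacy between piecewise expanding
maps matches their attractors.

Let $\cC$ be the space of functions on $X$ that agree on each element
of $\cZ$ with some function from $C[0,1]$, with the sup norm. Let
$\cM_j$ be the set of invariant measures on $X$ carried by $A_j$, and
$\cM_0$ the set of those that vanish on $A$. These sets are compact and
convex, and each ergodic measure lies in one of them. For $u\in\cC$ and
$0\le j\le r$ put
\[
P_j(u)=\max\Big\{h_\eta-\int u\,d\eta:\ \eta\in\cM_j\Big\},
\]
with $P_0=-\infty$ if $\cM_0$ is empty. For $Z\in\cZ_n$ let
$W_u(Z)=\sup_Z\exp(-\sum_{i<n}u\circ T^i)$. Since $u$ is a continuous
function of the itinerary, the Variational Principle says that the
exponential growth rate of $\sum_{Z\in\cZ_n}W_u(Z)$ is
$\max_{0\le j\le r}P_j(u)$. If we sum only over $Z\subset A_j$, it is
$P_j(u)$.

Finally, for $s\ge1$ and $t>1$ with $\frac1s+\frac1t\ge1$, let
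$c=1-\frac1t$ and define the \emph{skew tent map}
\[
f_{s,t}(x)=\begin{cases}1-s(c-x)&\text{if }x\in L=[0,c),\\
t(1-x)&\text{if }x\in R=[c,1].\end{cases}
\]
It is piecewise expanding if $s>1$. It is topologically mixing if and
only if its topological entropy exceeds $\frac12\log2$. This is
equivalent to $s(t^2-1)>t$, and to $f_{s,t}(0)<p$, where $p=t/(t+1)$ is
the fixed point in $R$ (see~\cite{MV, AMP}).

\section{Conformal measures}\label{s-conf}

For $v\in\cC$ define an operator on $C(X)$ by
$\cL_vg(y)=\sum_{Tx=y}e^{-v(x)}g(x)$. A measure $m$ is
\emph{$v$-conformal} if $\cL_v^*m=m$. Equivalently,
$m(TE)=\int_Ee^v\,dm$ for all Borel sets $E$ contained in an element of
$\cZ$. The same definition applies to $T|A_j$.

Suppose that $m$ is a $v$-conformal probability measure, nonatomic and
of full support. Then $\phi_m(x)=m([0,x])$ is a homeomorphism of
$[0,1]$, and $f=\phi_m\circ T\circ\phi_m^{-1}$ maps $\phi_m(J)$ onto an
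interval of length $\int_Je^v\,dm$ whenever $J$ is a subinterval of an
element of $\cZ$. Thus, inside each element of $\cZ$,
\begin{equation}\label{slope}
|f'|\circ\phi_m=e^v.
\end{equation}

\begin{lemma}\label{onatt}
Let $1\le j\le r$. If $v\in\cC$ is positive and $P_j(v)=0$, then $T|A_j$
has a $v$-conformal probability measure.
\end{lemma}

\begin{proof}
We work in $A_j$. By the Schauder--Tychonoff Theorem there are a
probability measure $m$ and $\kappa>0$ with $\cL_v^*m=\kappa m$. Images
of null sets are null, so by Lemma~\ref{cover} all cylinders have
positive measure. The oscillation of $\sum_{i<n}v\circ T^i$ on
cylinders $Z$ of order $n$ is $o(n)$, so
\begin{equation}\label{gibbs}
\kappa^nm(Z)=\int\cL_v^n\one_Z\,dm=e^{o(n)}W_v(Z)\,m(T^nZ),
\end{equation}
uniformly in $Z$. The growth rate of
$\Lambda_n=\sum_{Z\in\cZ_n}W_v(Z)$ is $0$, and therefore $\kappa\le1$.

Fix $\ell$ with $\vartheta=2e^{-\ell\min v}<1$. Call $Z\in\cZ_n$
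\emph{long} if $T^nZ$ contains a cylinder of order $\ell$.
By~\eqref{gibbs}, the sum of $W_v(Z)$ over long cylinders is at most
$\kappa^ne^{o(n)}$. If $Z$ is not long, the interval $T^nZ$ meets at
most two cylinders of order $\ell$, so $Z$ contains at most two
cylinders of order $n+\ell$. Hence
\[
\Lambda_{n+\ell}\le\vartheta\Lambda_n+\Lambda_\ell\,\kappa^ne^{o(n)}.
\]
If $\kappa<1$, this makes $\Lambda_n$ decay exponentially, a
contradiction.
\end{proof}

Next we extend these measures to $X$, with bounds independent of the
weight.

\begin{proposition}\label{compact}
Let $\delta>0$, and let $w\in\cC$ satisfy $P_0(w)<0$. There is a
weak$^*$ compact convex set $\cK$ of nonatomic probability measures of
full support with the following property. If $v\in\cC$ satisfies
\[
\delta\le v\le1/\delta,\qquad v\ge w\text{ on }X\setminus A,\qquad
P_1(v)=\dots=P_r(v)=0,
\]
then $\cK$ contains a $v$-conformal measure. Its restriction to each
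$A_j$ can be chosen proportional to any given $v$-conformal probability
measure of $T|A_j$.
\end{proposition}

\begin{proof}
Add to $w$ a multiple of $\one_A$, so large that the resulting function
$w'$ has $P_j(w')<0$ for $0\le j\le r$. Then
$C=1+\sum_{n\ge1}\sum_{Z\in\cZ_n}W_{w'}(Z)$ is finite.

Given $v$, let $m_A$ be the average of $v$-conformal probability
measures on the $r$ attractors; they exist by Lemma~\ref{onatt}. Put
$\cL g=\cL_v(\one_{X\setminus A}\,g)$. Since $v\ge w'$ outside $A$, we
have $\sum_{n\ge0}\|\cL^n1\|\le C$. So $m'=\sum_{n\ge0}(\cL^*)^nm_A$
has mass at most $C$. Its restriction to $A$ is $m_A$, and its
restriction to $X\setminus A$ is $\cL^*m'$. Therefore $m'$ is
$v$-conformal. Let $m$ be its normalization, so that
$m(A_j)\ge1/(rC)$.

For $Z\in\cZ_n$ we have $m(Z)=\int\cL_v^n\one_Z\,dm\le e^{-n\delta}$.
On the other hand, taking an image multiplies the measure of a set by
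at most $e^{1/\delta}$. So Lemma~\ref{cover} gives
$m(Z)\ge\alpha(Z)$ with a constant $\alpha(Z)>0$ independent of $v$.
Let $\cK$ consist of all probability measures that satisfy these two
bounds for all cylinders.
\end{proof}

On $\cK$, weak$^*$ convergence gives pointwise convergence of the
homeomorphisms $\phi_m$, which is then uniform. Thus $m\mapsto\phi_m$
and $m\mapsto\phi_m^{-1}$ are continuous maps from $\cK$ to $C[0,1]$.

\section{A family of weights}\label{s-weights}

In this section we fix distinct ergodic measures $\nu_1,\dots,\nu_k$ on
$[0,1]$ with no atoms at discontinuities of $T$, and numbers
$\lambda_i>h_{\nu_i}$ and $b_j\in(0,a_j)$.

For $u\in C[0,1]$ and $1\le j\le r$, let $I_j(u)$ be the set of
entropies of the measures at which $P_j(u)$ is attained. Those measures
form a compact convex set, and for them $h_\eta=P_j(u)+\int u\,d\eta$.
So $I_j(u)$ is a nonempty compact interval. By continuity of $P_j$ and
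upper semicontinuity of entropy, $u\mapsto I_j(u)$ has closed graph.
Put
\[
\Phi(u)=\prod_{i=1}^k\Big\{\int u\,d\nu_i-\lambda_i\Big\}\times
\prod_{j=1}^r\{P_j(u)\}\times\prod_{j=1}^r\big(I_j(u)-b_j\big)
\subset\R^{k+2r}
\]
and $\widehat u=u+\sum_{j=1}^rP_j(u)\one_{A_j}$. Note that
$P_j(\widehat u)=0$ for $1\le j\le r$. Eventually we want
$0\in\Phi(u)$.

\begin{proposition}\label{family}
There are a compact box $\Xi\subset\R^{k+2r}$, a continuous family
$(u_\xi)_{\xi\in\Xi}$ in $C[0,1]$, a number $\delta>0$, and $w\in\cC$
with $P_0(w)<0$, such that the following holds whenever $u\in C[0,1]$
and $\|u-u_\xi\|\le\delta$.
\begin{itemize}
\item[(a)] We have $u\ge w$ and $\delta\le\widehat u\le1/\delta$.
\item[(b)] If some coordinate of $\xi$ takes its largest (smallest)
value on $\Xi$, then the same coordinate of every element of $\Phi(u)$
is positive (negative).
\end{itemize}
\end{proposition}

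\begin{proof}
By (P4) there are ergodic measures $\eta_j^\pm$ on $A_j$, different
from all $\nu_i$, with $0<h_{\eta_j^-}<b_j<h_{\eta_j^+}$. They are
nonatomic. Let $\Omega$ consist of all $\nu_i$ and all $\eta_j^\pm$.
Choose $\eps>0$ such that $10\eps$ is smaller than all the numbers
$\lambda_i-h_{\nu_i}$ and $h_{\eta_j^-}$. Let $\Xi$ be the set of
$\xi=(\sigma,\zeta,\tau)$ with $|\sigma_i|\le\eps$,
$|\zeta_j|\le2\eps$ and $|\tau_j|\le\eps$. For $\omega\in\Omega$ define
$\gamma_\omega=\gamma_\omega(\xi)$ by
\[
\gamma_{\nu_i}=\lambda_i+\sigma_i,\qquad
\gamma_{\eta_j^\pm}=h_{\eta_j^\pm}-(\zeta_j\pm\tau_j).
\]
These numbers are at least $7\eps$. Let
$M=\max_{\omega,\xi}\gamma_\omega(\xi)+\log d+10\eps$.

For each $\omega\in\Omega$ choose a compact set $K_\omega\subset[0,1]$
with $1/\omega(K_\omega)\le1+\eps/M$, consisting of points that are
generic for $\omega$ and whose orbits avoid the discontinuities. These
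sets are disjoint. Put
\[
u_{\xi,N}(x)=M-\sum_{\omega\in\Omega}
\frac{M-\gamma_\omega(\xi)}{\omega(K_\omega)}\,
\max\{0,\,1-N\operatorname{dist}(x,K_\omega)\}.
\]
For large $N$ the summands have disjoint supports, so
\begin{equation}\label{bounds}
6\eps\le u_{\xi,N}\le M,\qquad \|u_{\xi,N}-u_{0,N}\|\le4\eps.
\end{equation}
As $N\to\infty$, the functions $u_{\xi,N}$ increase to a function
$u_{\xi,\infty}$, which equals $M$ outside the sets $K_\omega$ and
satisfies $\int u_{\xi,\infty}\,d\omega=\gamma_\omega$.

Consider $F(\eta)=h_\eta-\int u_{\xi,\infty}\,d\eta$ for an ergodic
measure $\eta$ on $X$. If $\eta(\pi^{-1}K_\omega)>0$, then
$\pi^{-1}K_\omega$ contains a point generic for $\eta$. Hence $\eta$
projects to $\omega$, and $F(\eta)=h_\omega-\gamma_\omega$. If there is
no such $\omega$, then $F(\eta)\le\log d-M$. Thus
$F(\eta_j^\pm)=\zeta_j\pm\tau_j$, while $F\le-9\eps$ at all other
ergodic measures. By the ergodic decomposition, $F\le-9\eps$ on
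$\cM_0$, and for $j\ge1$ the maximum of $F$ on $\cM_j$ is
$\zeta_j+|\tau_j|$. If $\pm\tau_j>0$, it is attained only at
$\eta_j^\pm$.

Now let $N\to\infty$ along any subsequence, and suppose that
$\xi_N\to\xi$ and $\|u_N-u_{\xi_N,N}\|\le1/N$. Then
$\|u_N-u_{\xi,N}\|\to0$, so $\int u_N\,d\omega\to\gamma_\omega(\xi)$
for $\omega\in\Omega$. Let $P_j(u_N)$ be attained at $\eta_N$, and pass
to a subsequence along which $\eta_N\to\eta$. By upper semicontinuity
of entropy and monotonicity of $u_{\xi,N}$ in $N$,
\begin{equation}\label{semi}
\limsup h_{\eta_N}\le h_\eta,\qquad
\liminf\int u_N\,d\eta_N\ge\int u_{\xi,\infty}\,d\eta.
\end{equation}
Hence $\limsup P_j(u_N)\le F(\eta)$. For $j=0$ this is at most
$-9\eps$. For $j\ge1$, testing with $\eta_j^\pm$ gives
$\liminf P_j(u_N)\ge\zeta_j+|\tau_j|\ge F(\eta)$. So $\eta$ maximizes
$F$ on $\cM_j$, and both sequences in~\eqref{semi} converge to the
right-hand sides. We have shown that
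\[
\int u_N\,d\nu_i-\lambda_i\to\sigma_i,\qquad
P_j(u_N)\to\zeta_j+|\tau_j|\quad(j\ge1),
\]
and that $I_j(u_N)$ shrinks to $h_{\eta_j^\pm}$ if $\pm\tau_j>0$.

These limits have the signs required in (b) on the faces of $\Xi$. By
compactness of $\Xi$ we can therefore fix a large $N\ge1/\eps$ such
that every $u$ within $1/N$ of some $u_{\xi,N}$ satisfies (b), as well
as $P_0(u)<-8\eps$ and $-3\eps<P_j(u)<4\eps$ for $j\ge1$. Take
$u_\xi=u_{\xi,N}$ and $w=u_{0,N}-5\eps$. Then $P_0(w)<0$, and
\eqref{bounds} gives $u\ge w$ and $2\eps\le\widehat u\le M+5\eps$. So
any sufficiently small $\delta$ works.
\end{proof}

\section{Density is smaller than $4$}\label{s-dens}

\begin{theorem}\label{four}
The density $\rho$ of the acip of a mixing piecewise expanding skew
tent map satisfies $\|\rho\|_\infty<4$. The supremum of
$\|\rho\|_\infty$ over all such maps is $4$.
\end{theorem}

We begin with some notation. Let $f=f_{s,t}$, with the convention
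$f'(c)=-t$, and put $x_k=f^k(0)$. If $x_1=0$ then $\rho=1$, so we
assume that $x_1>0$. Put
\[
G_y=\sum_{k\ge0}\frac{\one_{[f^k(y),1]}}{(f^k)'(y)},\qquad\rohat=G_0.
\]
Ito, Tanaka and Nakada~\cite{ITN} found that $\rohat$ is an invariant
density. Let us check this for our convention. The Frobenius--Perron
operator sends $\one_{[y,1]}$ to $1/t+\one_{[f(y),1]}/f'(y)$, so it
adds to $\rohat$ the constant $\frac1t\sum_k1/(f^k)'(0)-1$. This
constant vanishes because the integral is preserved. Thus $\rohat$ is
invariant and
\begin{equation}\label{sumt}
\sum_{k\ge0}\frac1{(f^k)'(0)}=t.
\end{equation}
The estimates below show that $\int\rohat>0$, so
$\rho=\rohat/\int\rohat$.

Let $n(y)\ge0$ be the first time when the orbit of $y$ is in $R$, and
let
\[
N_y=\sum_{k=0}^{n(y)}s^{-k}\one_{[f^k(y),1]}.
\]
Observe that $N_y\ge N_{y'}\ge0$ if $y\le y'$. Write $n=n(0)$, $N=N_0$,
$\Sigma=\sum_{k\le n}s^{-k}$ and $W=s^n(t^2-1)$. Cutting the orbit of
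$y$ after each visit to $R$, we get points $y_i$ with
\begin{equation}\label{blocks}
G_y=N_y+\sum_{i\ge1}(-1)^i\omega_iN_{y_i},\qquad
0<\omega_i\le s^{-n(y)}t^{-i}.
\end{equation}
Summing separately over odd and even $i$ gives
\begin{equation}\label{squeeze}
G_y\ge-\frac{t}{t^2-1}N,\qquad
\Big(1-\frac tW\Big)N\le\rohat\le\Big(1+\frac1W\Big)N.
\end{equation}
For $k\le n$ we have $t(1-x_k)=s^k(t-\sum_{i<k}s^{-i})$, so
$\Sigma-s^{-n}<t\le\Sigma$. The sequence $x_0,\dots,x_n$ is convex, so
$x_k\le k/n$. By Chebyshev's sum inequality,
\begin{equation}\label{cheb}
\int N\ge\sum_{k=0}^ns^{-k}\Big(1-\frac kn\Big)\ge\frac\Sigma2,
\qquad\text{while }N\le\Sigma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{four}]
\emph{Case 1: $n\ge3$, or $n=2$ and $s\ge2$.} Here
$s^n(t-1)>s+\dots+s^{n-1}\ge2$, so $W>2t+2$. By~\eqref{squeeze}
and~\eqref{cheb}, $\rho\le2(W+1)/(W-t)<4$.

\emph{Case 2: $n=2$ and $s<2$.} Here $1+1/s<t\le\Sigma<3$. Fix $x$ and
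put $B(y)=4\int N_y-N_y(x)$. By~\eqref{cheb}, $B(0)\ge\Sigma$. We claim
that for all $y$
\[
-1\le B(y)\le B(0)+1.
\]
Indeed, $B(y)\ge\sum_{k\le n(y)}s^{-k}(3-4f^k(y))$. The last term is at
least $-1$, and the others are positive because $c<2/3$. This gives the
lower bound. For the upper one, note that
$B(y)-B(0)=D(x)-4\int D$, where $D=N-N_y\ge0$. The function
$N-N_{x_1}$ takes only the values $1$, $s^{-1}$ and $s^{-2}$. If
$y<x_1$, then $D\le1$ and we are done. If $y\ge x_1$, then
$s^{-2}\le D\le\Sigma$, and $\Sigma-4s^{-2}\le1$. The claim is proved.

Now \eqref{blocks} yields
\[
4\int\rohat-\rohat(x)\ge B(0)-\frac{t(B(0)+1)+1}W
=\frac{(W-t)B(0)-t-1}W.
\]
For fixed $s$, the expression $(W-t)\Sigma-t-1$ is strictly increasing
in $t$. At $t=1+1/s$ it is nonnegative, since there $W-t=2s-1/s\ge s$
and $s\Sigma\ge2+1/s=t+1$. So in our case it is positive, and it does
not depend on $x$. As $B(0)\ge\Sigma$, we get $\|\rho\|_\infty<4$.

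\emph{Case 3: $n=1$.} Here $t\le1+1/s$ and
$N=1+\frac1s\one_{[x_1,1]}$. By mixing, $W>t$ and $c\le x_1<p$. The
points $x_1,x_2,\dots$ alternate around $p$ until the first $q$ with
$x_q\in L$. This $q$ is odd and $q\ge3$. We have
\[
\rohat=1+\frac1s\sum_{k=1}^q(-t)^{1-k}\one_{[x_k,1]}
+\frac{G_{x_{q+1}}}{s^2t^{q-1}}.
\]
By~\eqref{squeeze} and $W>t$, the last term is at least
$-N/(st^{q-1})$. On $[0,p)$ the terms with even $k$ vanish. Hence
$\rohat\ge1-1/(st^2)$ on $L$. On $[c,p)$ the terms with $k=1$ and $k=q$
compensate for the last term, so $\rohat\ge1$ there. A point of $(p,1)$
has one preimage in $[c,p)$ and one in $L$. By invariance, almost
everywhere on $(p,1)$,
\[
\rohat\ge\frac1t+\frac1s-\frac1{s^2t^2}
=1+\frac{1-(s-1)(t-1)}{st}-\frac1{s^2t^2}\ge1,
\]
where we used $(s-1)(t-1)\le1-1/s$. Therefore
\[
\int\rohat\ge1-\frac c{st^2}\ge1-\frac{t-1}{t^3}\ge\frac{23}{27}.
\]
By~\eqref{squeeze}, $\rohat\le(1+1/s)(1+1/t)$. This is at most $10/3$
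if $t\ge3/2$. If $t<3/2$, we use $1/s<t-1/t$ to bound it by
$2+t-t^{-2}<10/3$. Thus $\rho\le90/23<4$.

\emph{Optimality.} Let $(s,t)\to(1,2)$ with $s>1$ and $t>1+1/s$. These
maps are mixing and have $n=2$. The number $\Delta=1-x_2$ is positive
and tends to $0$. We have $c-x_1=\Delta/s$ and $x_3=t\Delta$. If $y$ is
small and $y\ge t\Delta$, then $f(y)-c=sy-\Delta/s>0$ and
$f^3(y)=t^2(sy-\Delta/s)\ge y$. So on longer and longer initial
segments the orbit of $0$ has itinerary $LLR\,LRR\,LRR\dots$, avoids
$1$, and approaches $0,\frac12,1,0,\frac12,1,\dots$. The series
$\sum_k1/|(f^k)'(0)|$ converges uniformly, since $n(y)\le2$ for all
$y$. It follows that
\[
\int\rohat=\sum_{k\ge0}\frac{1-x_k}{(f^k)'(0)}\longrightarrow
\frac32\Big(1-\frac12-\frac18-\frac1{32}-\dots\Big)=\frac12.
\]
By~\eqref{sumt}, the left limit of $\rohat$ at $1$ tends to $2$. Hence
the left limit of $\rho$ at $1$ tends to $4$.
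\end{proof}

\section{Metric entropy along isentropes}\label{s-isen}

In this section we allow $s=1$. Some iterate of $f_{1,t}$ is piecewise
expanding, and the usual adapted metric is piecewise constant. So
$f_{1,t}$ is conjugate to a piecewise expanding unimodal map by a
piecewise linear homeomorphism, and (P1) and (P3) hold for it.

We need the following results of Misiurewicz and Visinescu~\cite{MV}.
For $0<a<\log2$ the skew tent maps of topological entropy $a$ are the
maps $f_{\beta_a(t),t}$ with $1<t\le t_a$, where $\beta_a$ is continuous
and strictly decreasing, and $\beta_a(t_a)=1$. They have the same
kneading sequence, and so they are conjugate to the tent map
$f_{e^a,e^a}$. If $a\le\frac12\log2$, then $f_{s,t}^2$ restricted to a
suitable interval is linearly conjugate to $f_{t^2,st}$. This
\emph{renormalization} doubles both entropies.

Let $E(a)>0$ be the entropy of the acip of $f_{1,t_a}$, and put
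$E(a)=0$ for $a\ge\log2$. Write $H(x)=-x\log x-(1-x)\log(1-x)$. The
skew tent maps of topological entropy $\log2$ are those with
$\frac1s+\frac1t=1$. They preserve the Lebesgue measure, and its
entropy is $H(1/s)$.

\begin{proposition}\label{isentrope}
Let $0<a<\log2$, and let $b(t)$ be the entropy of the acip of
$f_{\beta_a(t),t}$. The function $b$ is continuous, strictly increasing
on $(1,e^a]$ and strictly decreasing on $[e^a,t_a]$. Moreover,
$b(e^a)=a$ and $\lim_{t\to1}b(t)=\frac12E(2a)$.
\end{proposition}

\begin{proof}
Transfer the acips to the space $X$ of the tent map, and call them
$\mu_t$. Let $\theta=\log(t/\beta_a(t))$; it increases strictly with
$t$ and vanishes at $t=e^a$. The logarithm of the absolute value of the
slope is $v_t=\log t-\theta\one_L$. Every orbit visits $R$, so by (P3)
the measure $\mu_t$ is the only invariant measure with
$h_\eta\ge\int v_t\,d\eta$, and for it equality holds. By upper
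semicontinuity of entropy, $\mu_t$ depends continuously on $t$, and so
does $b(t)=\int v_t\,d\mu_t$. Clearly $b(e^a)=a$.

Suppose that $\mu_t=\mu_{t'}$. By (P1), the conjugacy between the two
maps is then bi-Lipschitz on each component of the attractor, so it
preserves the multipliers of periodic orbits there. Renormalize both
maps until they become mixing. The intervals we arrive at lie in the
attractors. Each renormalized map has a fixed point in $R$ and a
$2$-cycle with itinerary $LR$, and their multipliers determine its
slopes. As renormalization is injective, $t=t'$.

Now let $t<t'$, with corresponding $\theta<\theta'$, and put
$q=\mu_t(L)$ and $q'=\mu_{t'}(L)$. Since $\mu_t\ne\mu_{t'}$, we have
$b(t)<\log t'-\theta'q$ and $b(t')=\log t'-\theta'q'$. The same holds
with $t$ and $t'$ interchanged, so
\[
\theta(q'-q)<b(t)-b(t')<\theta'(q'-q).
\]
Hence $q'>q$. Thus $b(t)>b(t')$ if $\theta\ge0$, and $b(t)<b(t')$ if
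$\theta'\le0$.

Finally, let $t\to1$. If $a>\frac12\log2$, Theorem~\ref{four} gives
$\mu_t(L)\le4(1-1/t)$, so $b(t)\le H(\mu_t(L))\to0$. If
$a=\frac12\log2$, renormalization gives $b(t)=\frac12H(t^{-2})\to0$. If
$a<\frac12\log2$, the renormalized map has topological entropy $2a$ and
left slope $t^2\to1$. So it tends to $f_{1,t_{2a}}$, and the continuity
proved above, applied to $2a$, gives $b(t)\to\frac12E(2a)$.
\end{proof}

A related formula, expressing the tangent to an isentrope in terms of
$\mu_t(L)$, was obtained by Buczolich and Keszthelyi~\cite{BK}.

\section{Main Theorems}\label{s-main}

Our principal result concerns an arbitrary conjugacy class.

\begin{MainTheorem}\label{flex-all}
Let $T$ be a piecewise expanding map whose attractors $A_1,\dots,A_r$
have topological entropies $a_1,\dots,a_r$. Let $\nu_1,\dots,\nu_k$,
$k\ge0$, be distinct ergodic measures with no atoms at discontinuities
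of $T$. For all numbers
\[
0<b_j<a_j\quad(1\le j\le r),\qquad
\lambda_i>h_{\nu_i}\quad(1\le i\le k)
\]
there is a map $f$ with polynomial slope, conjugate to $T$, such that
its acip on $A_j$ has entropy $b_j$ and $\lambda_{\nu_i}(f)=\lambda_i$
for all $i$ and $j$.

Moreover, as $f$ runs over all piecewise expanding maps conjugate to
$T$, the vector of entropies of its ergodic acips runs exactly over
$\prod_j(0,a_j]$.
\end{MainTheorem}

By (P3), the condition on $\lambda_i$ is necessary unless $\nu_i$ is
itself an acip of $f$.

\begin{proof}
Take $\Xi$, $u_\xi$, $\delta$ and $w$ from Proposition~\ref{family},
and then $\cK$ from Proposition~\ref{compact}. The functions
$\exp(u_\xi\circ\phi_m^{-1})$, with $(m,\xi)\in\cK\times\Xi$, form a
compact set of positive functions in $C[0,1]$. Bernstein polynomials
converge uniformly on compact subsets of $C[0,1]$. So we can fix a
degree for which the Bernstein polynomials $Q_{m,\xi}$ of these
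functions satisfy
\[
\|u_{m,\xi}-u_\xi\|\le\delta,\qquad\text{where }
u_{m,\xi}=\log Q_{m,\xi}\circ\phi_m,
\]
for all $(m,\xi)$. The function $u_{m,\xi}$ depends continuously on
$(m,\xi)$.

Let $\Pi$ be the nearest point projection onto $\Xi$, which acts
coordinatewise. Assign to $(m,\xi)$ the set
\[
\{m'\in\cK:\ m'\text{ is }\widehat u_{m,\xi}\text{-conformal}\}
\times\Pi\big(\xi-\Phi(u_{m,\xi})\big).
\]
The first factor is convex, and it is nonempty by
Propositions~\ref{family}(a) and~\ref{compact}. The second factor is a
box. The assignment has closed graph, because $\cL_v$ depends
continuously on $v$, and $\Phi$ is locally bounded with closed graph.
By the Kakutani--Fan--Glicksberg Theorem~\cite{G} it has a fixed point
$(m,\xi)$.

Write $u=u_{m,\xi}$. Then $m$ is $\widehat u$-conformal, and
$\xi=\Pi(\xi-z)$ for some $z\in\Phi(u)$. If a coordinate of $z$ were
positive, the same coordinate of $\xi$ would take its smallest value,
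contrary to Proposition~\ref{family}(b). Negative coordinates are
excluded in the same way. Thus $z=0$, that is,
\[
\int u\,d\nu_i=\lambda_i,\qquad P_j(u)=0,\qquad b_j\in I_j(u).
\]
In particular, $u=\widehat u\ge\delta$. By~\eqref{slope}, the map
$f=\phi_m\circ T\circ\phi_m^{-1}$ satisfies $|f'|=Q_{m,\xi}>1$. So it
has polynomial slope, and $\lambda_{\nu_i}(f)=\lambda_i$.

Since $b_j\in I_j(u)$, some $\eta\in\cM_j$ has
$b_j=h_\eta=\int u\,d\eta$. As $P_j(u)=0$, almost every ergodic
component of $\eta$ has entropy equal to its Lyapunov exponent for $f$.
This exponent is positive, so the component is nonatomic. By (P3) it is
the acip of $f$ on $A_j$. Hence this acip is $\eta$, and the first
statement is proved.

By (P3) and the Variational Principle, the vector of entropies always
lies in $\prod_j(0,a_j]$. Let $(b_j)$ be a point of this set, and let
$J=\{j:b_j=a_j\}$. By the first statement we may assume that the acips
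of $T$ already have entropies $b_j$ for $j\notin J$. Define $v$ to be
$a_j$ on $A_j$ for $j\in J$, to be $\log|T'|$ on the other attractors,
and to be $\log2d$ outside $A$. Then $P_j(v)=0$ for $j\ge1$ and
$P_0(v)<0$. For $j\notin J$ the normalized Lebesgue measure is
$v$-conformal for $T|A_j$. Apply Proposition~\ref{compact} with $w=v$
and with these measures. The conjugacy $\phi_m$ is linear on the
components of the attractors with $j\notin J$, so the entropies of
their acips do not change. On the remaining elements of the partition
the new map is linear, by~\eqref{slope}. It is therefore piecewise
expanding. For $j\in J$ its slopes on $A_j$ are $\pm e^{a_j}$, so by
(P3) its acip there has entropy $a_j$.
\end{proof}

Suppose that $T(x)=nx\bmod1$ and the measures $\nu_i$ are nonatomic.
Then we can take $K_\omega\subset(0,1)$, so that
$u_\xi(0)=u_\xi(1)$, and replace Bernstein polynomials by Fej\'er
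means. The first statement then holds with $f$ an analytic expanding
circle map whose derivative is a trigonometric polynomial. This
extends the theorem of~\cite{E}.

We now specialize to the three classical invariants.

\begin{MainTheorem}\label{flex-laps}
Let $n\ge2$ and $a,b,\lambda\in\R$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a continuous piecewise expanding map with exactly
$n$ laps and topological entropy $a$, all of whose ergodic acips have
entropy $b$ and all of whose ergodic measures of maximal entropy have
Lyapunov exponent $\lambda$.
\item[(ii)] We have $a\le\log n$, and either $0<b<a<\lambda$ or
$0<b=a=\lambda$.
\end{itemize}
The map can be chosen with polynomial slope, and conjugate to any given
continuous map with $n$ laps and slopes $\pm e^a$.
\end{MainTheorem}

\begin{proof}
Assume (i). Then $a\le\log n$ by~\cite{MS}. Measures of maximal entropy
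exist by upper semicontinuity, and (P3) gives $0<b\le a\le\lambda$. If
$b=a$, the acips have maximal entropy, so $\lambda=a$. If $\lambda=a$,
the ergodic measures of maximal entropy are acips by (P3), so $b=a$.

Assume (ii), and let $T$ be a continuous map with $n$ laps and slopes
$\pm e^a$. An example is the zigzag with $n$ full laps multiplied by
$e^a/n$. By~\cite{MS} and (P3), $T$ and all its attractors have
topological entropy $a$, and its ergodic measures of maximal entropy
are $\mu_1,\dots,\mu_r$. If $b=a=\lambda$, take $f=T$. Otherwise apply
Theorem~\ref{flex-all} with $\nu_j=\mu_j$, $b_j=b$ and
$\lambda_j=\lambda$.
\end{proof}

By~\cite{P}, this covers the conjugacy class of every transitive
continuous piecewise monotone map. Taking for $T$ a tent map, we see
that for two laps all admissible triples are realized by maps $1-|F|$,
where $F$ is a polynomial with $F'>1$ on $[0,1]$. Our proof gives no
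bound on the degree of $F$.

The last theorem says exactly what can be done with two linear laps.

\begin{MainTheorem}\label{flex-skew}
Let $0<a\le\log2$, and put $b_*(a)=\min\{E(a),\frac12E(2a)\}$, where
$E$ is defined in Section~\ref{s-isen}. A piecewise expanding skew tent
map with topological entropy $a$ and metric entropy $b$ exists if and
only if
\[
b_*(a)<b\le a,
\]
and there are at most two such maps. Moreover, $b_*(a)=0$ if and only
if $a\ge\frac12\log2$.
\end{MainTheorem}

\begin{proof}
For $a=\log2$ the metric entropy is $H(1/s)$ with $1<s<\infty$, and the
claim is clear. For $a<\log2$ the maps in question correspond to
$1<t<t_a$. By Proposition~\ref{isentrope}, the metric entropy maps
$(1,e^a]$ bijectively onto $(\frac12E(2a),a]$, and $[e^a,t_a)$
bijectively onto $(E(a),a]$. The last statement holds because $E$ is
positive exactly on $(0,\log2)$.
\end{proof}

We have not determined in general which of the two terms defining
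$b_*(a)$ is smaller. For $a=\frac14\log2$, renormalization shows that
they are $\frac14H(x^{-2})$ and $\frac14H(y^{-2})$, where $x,y>1$
satisfy $x^3=x+1$ and $y^2=y+1$. The second is smaller, so the range of
the metric entropy is $(0.1662\ldots,\,0.1732\ldots]$. The lower bound
given for this value of $a$ in~\cite{AMP} is
$\frac14\log\frac{16}{15}=0.0161\ldots$.

\end{document}
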